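# The square-root law at the ferromagnetic end of c=1 spin chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The easy-plane phase of a quantum spin chain is described by the Gaussian conformal field theory (CFT), and it can end at a ferromagnetic point. Nomura argued, under assumptions on the spectrum, that the velocity $v$ and the inverse coupling $1/K$ vanish there as $\sqrt{\Delta_c-\Delta}$. We prove this law, with its amplitudes, for XXZ chains of every spin $S$ with arbitrary periodic ferromagnetic bonds. Neither integrability nor a field-theoretic description is assumed. For bond alternation $\delta$,

$$v=S\sqrt{2(1-\Delta)(1-\delta^2)},\qquad \frac1K=\frac1{2\pi S}\sqrt{\frac{2(1-\Delta)}{1-\delta^2}} .$$

The same two numbers govern the susceptibility, stiffness and dynamical structure factor of the infinite chain, and the $c=1$ finite-size energies of a ring. The results are asymptotic as $\Delta\to\Delta_c$ and hold in explicit windows of amplitude, wave number or ring length.

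## 1 Introduction

A Tomonaga-Luttinger liquid [2] is specified by a velocity $v$ and a coupling $K$. At the ferromagnetic point of the XXZ chain, $v$ vanishes and $K$ diverges. Nomura [1] proposed the general law $v,\,1/K\propto\sqrt{\Delta_c-\Delta}$. His argument has two unproved inputs: the Gaussian formula for magnetic excitations is extended up to full polarization, and $vK$ is taken to be constant because the band width is finite. The amplitudes are left open.

For the uniform $S=1/2$ chain the law follows from the Bethe ansatz [3]. The instability was later studied for the $t$-$J$ model [4] and by bosonization [5]. For higher spin, Alcaraz and Moreo conjectured $1/K=\arccos\Delta/(2\pi S)$ from numerical data [6]. Linear spin-wave theory gives the same leading term, but it is uncontrolled at fixed $S$ in one dimension.

In the language of the exclusion process, Appert-Rolland et al. [7] obtained the $S=1/2$ finite-size energy at fixed $(1-\Delta)L^2$. Jack, Thompson and Sollich [8] obtained the structure factor from fluctuating hydrodynamics. Rigorous work on chains without an exact solution includes weak perturbations of free fermions [9] and the isotropic ferromagnet at low temperature [10]. We know of no published proof of the square-root law for such a chain.

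Here we give a proof at fixed $S$, with errors uniform in the length of the chain. The formulas are those that spin-wave theory suggests, and our contribution is to establish them. We write the Hamiltonian as a sum of squares plus a remainder that is nonnegative up to a small error. We then match this lower bound with a Jastrow state, whose fluctuations we control by log-concavity.

Section 2 states the results and applies them to two models of [1]. Section 3 summarizes them and says what remains open. The proofs are in the Appendix.

## 2 Chains with U(1) symmetry

We normalize $K$ as in [1], so that $K=2$ for the $S=1/2$ XY chain. Let $E_M$ be the lowest energy of an $L$-site ring with $\sum_xS^z_x=M$. Let $E(\tau)$ be the $M=0$ ground-state energy when $S_x^\pm S_{x+1}^\mp$ is multiplied by $e^{\pm\tau}$ on every bond. This imaginary twist leaves the lowest eigenvalue real, by the Perron-Frobenius theorem. The Gaussian theory predicts

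$$E_M=Le_0-\frac{\pi v}{6L}+\frac{\pi vM^2}{KL},\qquad E(\tau)-E_0=-\frac{vK}{4\pi}\tau^2L,\qquad S^{zz}(k,\omega)=\frac{K|k|}{4\pi}\,\delta(\omega-v|k|).$$

We derive each of these from the lattice Hamiltonian $H=H_0+V$, where

$$H_0=\sum_xJ_x(S^2-\mathbf S_x\cdot\mathbf S_{x+1}),\qquad V=\sum_x\Big\{a_xS^z_xS^z_{x+1}+D_x\big[(S^z_x)^2-\tfrac S2\big]\Big\}.$$

The couplings $J_x>0$, $a_x$ and $D_x$ have period $p$. We take $L/p$ and $SL$ to be integers. Let $J_h$ be the harmonic mean of $J_x$, and let a bar denote the arithmetic mean. Define

$$g=\frac{\bar a+(1-\frac1{2S})\bar D}{J_h},\qquad v=SJ_h\sqrt{2g},\qquad \frac1K=\frac{\sqrt{2g}}{2\pi S}. \tag{1}$$

We assume

$$0<g\le g_0,\qquad |a_x|,|D_x|\le AgJ_h,\qquad L\ge g^{-1/2}.$$

Here $A$ is any fixed number. The small constant $g_0$ and all constants in the estimates depend only on $S$, $p$ and $A$. In particular, they do not depend on $L$ or on the values of $J_x$.

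For $k\in(2\pi/L)\mathbb Z\cap(-\pi,\pi]$ put

$$\hat k=2\sin\tfrac k2,\qquad \omega_k=SJ_h|\hat k|\sqrt{\hat k^2+2g},\qquad W_k=\frac{S|\hat k|}{2\sqrt{\hat k^2+2g}},$$

$$E_{\rm sw}=-\frac{SJ_h}4\sum_k\Big(\sqrt{\hat k^2+2g}-|\hat k|\Big)^2,\qquad \kappa=g^{7/4}\ln\frac1g .$$

### 2.1 Results

**Theorem 1.** For every $M$,

$$-C\kappa L\le\frac{E_M-E_{\rm sw}}{J_h}-\frac{gM^2}L\le C\kappa L+Cg^{3/2}\frac{M^2}L .$$

**Theorem 2.** For $|\tau|\le g^{1/2}$,

$$\Big|E(\tau)-E_0+\frac{vK}{4\pi}\tau^2L\Big|\le CJ_hg^{3/2}L .$$

Since $gJ_h=\pi v/K$, these bounds give the following for every $L$, and hence also for $L\to\infty$ at fixed $g$. With $\mu=M/L$,

$$\frac{E_M-E_0}L=\frac{\pi v}K\mu^2\Big[1+O\Big(g^{1/2}+\frac{g^{3/4}\ln(1/g)}{\mu^2}\Big)\Big],\qquad \frac{E(\tau)-E_0}L=-\frac{vK}{4\pi}\tau^2\Big[1+O\Big(\frac{g^{3/2}}{\tau^2}\Big)\Big].$$

These replace the two assumptions of [1]. The first relation holds up to full polarization, and the second identifies the constant as $vK=2\pi S^2J_h$. Together they fix $v$ and $K$ separately.

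**Corollary.** Let $e_0$ be the ground-state energy density of the infinite chain. Then

$$\frac L{2\pi v}(E_M-Le_0)=-\frac1{12}+\frac{M^2}{2K}\big[1+O(g^{1/2})\big]+O\Big(\frac1{gL^2}+g^{5/4}L^2\ln\frac1g\Big).$$

Thus the sector energies have the $c=1$ form whenever $g^{-1/2}\ll L\ll g^{-5/8}/\sqrt{\ln(1/g)}$.

The last result shows that $v$ is the velocity of a sharp mode. Let $\psi$ be the $M=0$ ground state and $S^z_k=L^{-1/2}\sum_xe^{-ikx}S^z_x$. Let $\nu_k(d\omega)=S^{zz}(k,\omega)\,d\omega$ be the spectral measure of $H-E_0$ in the vector $S^z_k\psi$.

**Theorem 3.** Suppose that $q\le g^{1/2}$, $L\ge2\pi/q$, and $\beta:=q^{-1}g^{5/8}\sqrt{\ln(1/g)}\le1$. Let $I$ be the set of momenta in $[q,2q]$. Then, for $0<t\le1$,

$$\sum_{k\in I}|\nu_k(\mathbb R)-W_k|\le C\beta\sum_{k\in I}W_k,\qquad \sum_{k\in I}\nu_k\{|\omega-\omega_k|>t\omega_k\}\le\frac{C\beta^2}{t^2}\sum_{k\in I}W_k .$$

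There is no upper bound on $L$ here. For $|k|\ll g^{1/2}$ we have $\omega_k\simeq v|k|$ and $W_k\simeq K|k|/4\pi$. So the Gaussian structure factor holds, for most $k$, in every band with $g^{5/8}\sqrt{\ln(1/g)}\ll q\ll g^{1/2}$.

### 2.2 Physical models

#### 2.2.1 XXZ chain with alternating bonds

Up to a constant, the chain

$$-\sum_x[1+\delta(-1)^x]\,(S^x_xS^x_{x+1}+S^y_xS^y_{x+1}+\Delta S^z_xS^z_{x+1})$$

has $J_x=1+\delta(-1)^x$, $a_x=(1-\Delta)J_x$ and $D_x=0$. Hence $p=A=2$, $J_h=1-\delta^2$ and $g=(1-\Delta)/(1-\delta^2)$. Equation (1) gives the formulas in the abstract.

At $\delta=0$ they agree with the Bethe ansatz for $S=1/2$, and with the leading term of the conjecture in [6] for every $S$.

The errors are uniform in $|\delta|<1$. The results therefore reach the "effluent points" $\Delta=1$, $\delta=\pm1$ of [1], within the wedge $1-\Delta\ll1-|\delta|$. There Nomura proposed

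$$v\simeq f(S)\sqrt{(1-\Delta)(1-|\delta|)},\qquad \frac1K\simeq\frac1{\pi f(S)}\sqrt{\frac{1-\Delta}{1-|\delta|}},$$

with $f$ undetermined. Equation (1) gives $f(S)=2S$.

#### 2.2.2 XXZ chain with single-ion anisotropy

Add $D\sum_x(S^z_x)^2$ to the uniform chain. Then $J_h=1$ and

$$g=1+\Big(1-\frac1{2S}\Big)D-\Delta .$$

The law (1) holds as $(\Delta,D)\to(1,0)$ in any wedge $|1-\Delta|,|D|\le Ag$. The role of $\Delta_c$ is played by $1+(1-\frac1{2S})D$.

## 3 Summary and discussion

We have proved the square-root law and found its amplitudes for all spins and all periodic bond patterns. The ratio $v/K$ is fixed by the arithmetic mean of the anisotropy, and the product $vK$ by the harmonic mean of the exchange. The susceptibility, stiffness, Casimir energy and structure factor all give the same pair $(v,K)$.

The limit $L\to\infty$ may be taken first in Theorems 1–3, but the probes $\mu$, $\tau$ and $k$ must exceed a power of $g$. We have not treated the limits $\mu,\tau,k\to0$ at fixed $g$. In particular, we do not prove gaplessness or the decay of correlations at arbitrarily large distance. The staggered-field and SU(2) cases of [1] are also not covered.

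## Appendix: Proofs

### A.1 Notation

Set $J_h=1$. Then $J_x\ge1/p$, and $1/J_x$ has mean one. Put $n=2S$ and represent each spin by the symmetric states of $n$ qubits with $s_i=\pm1$. Their sum at site $x$ is $\sigma_x=2S^z_x$. Write $\tilde\sigma_k=2S^z_k$ and $m=M/(SL)$.

An edge $e=(i,j)$ of bond $x$ joins a qubit $i$ at site $x$ to a qubit $j$ at site $x+1$. Each bond has $n^2$ edges. Put $J_e=J_x$ and $d_e=(s_i-s_j)/2$, and let $T_e$ exchange the two qubits. Then

$$H_0=\tfrac12\sum_eJ_e(1-T_e),\qquad V=\tfrac14\sum_x\big[a_x\sigma_x\sigma_{x+1}+D_x(\sigma_x^2-n)\big],\qquad d_e^2=\tfrac12(1-s_is_j).$$

A *pair form* is a linear combination, with coefficients $O(g)$, of products of two distinct qubits on equal or neighbouring sites. Denote its value on the all-up configuration by $Z(\uparrow)$. Thus $V$ is a pair form, and $V(\uparrow)=gS^2L$.

Let $\chi$ be a real unit vector invariant under translation by $p$. Put $\theta=\max_e\|(1-T_e)\chi\|$, and let $c=\langle s_is_j\rangle_\chi$ for one fixed edge. Any pair in a pair form is carried to this edge by a translation and a bounded number of exchanges. Hence

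$$\langle Z\rangle=c\,Z(\uparrow)+O(g\theta L). \tag{2}$$

### A.2 A sum of squares

Put $\alpha=\sqrt{2g}$. We use the elementary integral

$$\sqrt{1+\frac{\alpha^2}z}-1=\frac2\pi\int_0^\alpha\frac{\sqrt{\alpha^2-t^2}}{z+t^2}\,dt\qquad(z>0). \tag{3}$$

Define $\gamma=\gamma(t)>0$ by $4\sinh^2(\gamma/2)=g^2+t^2$. For real $r\in[0,L]$ let

$$Q(r)=\frac2\pi\int_0^\alpha\sqrt{\alpha^2-t^2}\;\frac{\cosh\gamma(L/2-r)}{2\sinh\gamma\,\sinh(\gamma L/2)}\,dt,$$

and extend $Q$ periodically. At integer $r$ the fraction is the ring Green function with Fourier transform $(\hat k^2+g^2+t^2)^{-1}$. By (3), the lattice Fourier transform of $Q$ is

$$Q_k=\sqrt{1+2g/(\hat k^2+g^2)}-1 .$$

The function $Q$ is even, and it is decreasing and convex on $(0,L/2)$. Differentiation gives $|Q'|\le g/2$, so the total variation of $Q'$ around the ring is at most $2g$. Moreover, on $(0,L/2)$,

$$Q(0)-Q(L/2)\le\eta,\qquad Q'^2\le\eta\,Q'',\qquad \eta:=\frac\alpha\pi\int_0^\alpha\frac{dt}{\sinh\gamma}\le Cg^{1/2}\ln\frac1g. \tag{4}$$

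The second inequality follows from Cauchy-Schwarz in the $t$ integral and from $\sinh^2u'\le\cosh u'\,\sinh u$ for $0\le u'\le u$.

For half-integer $r$ define the odd function $w(r)=[Q(r-\frac12)-Q(r+\frac12)]/n$. Its Fourier transform is $-ib_k$, where $b_k=\hat kQ_k/n$. We have

$$|b_k|\le C\min(g^{1/2},g/|k|),\qquad \sum_rw(r)^2\le Cg^{3/2}.$$

With $\lambda_k=g^2/(\hat k^2+g^2)$, the definition of $Q_k$ gives

$$\frac n4\hat kb_k+\frac{n^2}8b_k^2=\frac g4(1-\lambda_k),\qquad \sum_{k\ne0}\lambda_k\le CgL. \tag{5}$$

Put $w_0=w(\frac12)$ and define

$$\Phi_x=\sum_yw(x+\tfrac12-y)\,\sigma_y,\qquad \Phi_e=\Phi_x-2w_0d_e,\qquad P=\sum_x\Phi_x^2=\sum_kb_k^2|\tilde\sigma_k|^2,$$

where $e$ belongs to bond $x$. The function $\Phi_e$ does not depend on the two qubits of $e$. The bounds on $Q$ give, for every configuration,

$$|\Phi_e|\le Cg^{1/2}\ln\frac1g,\qquad |\Phi_e-\Phi_x|+|\Phi_{x+1}-\Phi_x|\le Cg. \tag{6}$$

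Exchanging any two qubits changes $\Phi_e$ by $O(g)$.

On bond $x$ the sum of $d_e$ is $\frac n2(\sigma_x-\sigma_{x+1})$. Parseval's identity therefore gives

$$-\frac12\sum_ed_e\Phi_e=-\frac n4\sum_k\hat kb_k|\tilde\sigma_k|^2+\frac{w_0}2\sum_x(n^2-\sigma_x\sigma_{x+1}).$$

Inserting (5), we obtain the exact identity

$$V-\frac12\sum_ed_e\Phi_e=\mathcal E+\Lambda+\frac{n^2}8P+Z, \tag{7}$$

where

$$\mathcal E=\Big(\frac{n^2w_0}2-\frac{gn}4\Big)L,\qquad \Lambda=\frac g4\sum_k\lambda_k|\tilde\sigma_k|^2\ge\frac{gM^2}L,$$

$$Z=V-\frac{w_0}2\sum_x\sigma_x\sigma_{x+1}-\frac g4\sum_x(\sigma_x^2-n).$$

Here $Z$ is a pair form with $Z(\uparrow)=-\mathcal E$. Using $w_0=(2L)^{-1}\sum_k\hat kb_k$ and (5),

$$\mathcal E=-\frac S4\sum_k(\hat k^2Q_k^2+2g\lambda_k)=E_{\rm sw}+O(g^2L),\qquad 0\le-\mathcal E\le Cg^{3/2}L. \tag{8}$$

For the comparison with $E_{\rm sw}$, the $k=0$ terms are equal. For $k\ne0$, the quantity $\hat k^2Q_k^2$ is the summand of $E_{\rm sw}$ with $g$ replaced by $g(1-\lambda_k)$, and the $g$-derivative of that summand lies in $[0,2]$.

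Finally, $T_e$ anticommutes with $d_e\Phi_e$. The Hermitian operator

$$B_e=1-T_e+d_e\Phi_e/J_e$$

therefore satisfies

$$\frac{J_e}2(1-T_e)=\frac{J_e}4B_e^2-\frac12d_e\Phi_e-\frac{(1-s_is_j)\Phi_e^2}{8J_e}. \tag{9}$$

### A.3 Local equilibrium

Call a real, $p$-periodic unit vector $\chi$ *regular* if, for every edge,

$$\|(1-T_e)\chi\|+\|\Phi_e\chi\|\le Cg^{3/4}.$$

A *block* consists of $\ell=\lceil g^{-1/4}\rceil$ consecutive sites, and $\bar s$ denotes the mean of its qubits. The next lemma is a quantitative form of the one-block replacement used in hydrodynamic limits [11].

**Lemma 1.** Let $\chi$ be regular. Let $\Omega$ be a set of two or four qubits in a block, put $s_\Omega=\prod_{i\in\Omega}s_i$, and let $e,e'$ be edges in the block. Then

$$\langle s_\Omega\rangle=\langle\bar s^{|\Omega|}\rangle+O(g^{1/4}),\qquad \langle s_\Omega\Phi_e\Phi_{e'}\rangle=\langle\bar s^{|\Omega|}\Phi_e\Phi_{e'}\rangle+O(\kappa).$$

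*Proof.* Let $\Omega'$ be another subset of the block of the same size. A permutation $\pi$ made of at most four transpositions carries one set to the other. Each transposition is a product of $O(\ell)$ operators $T_e$. Hence $\|(1-\pi)\chi\|\le C\ell g^{3/4}\le Cg^{1/2}$.

For a real function $Y$ of the configuration,

$$|\langle\chi,Y\chi\rangle-\langle\pi\chi,Y\pi\chi\rangle|\le\|(1-\pi)\chi\|\,(\|Y\chi\|+\|Y\pi\chi\|).$$

Take $Y=s_\Omega\Phi_e\Phi_{e'}$. Then $\pi^{-1}Y\pi=s_{\Omega'}(\Phi_e+O(g))(\Phi_{e'}+O(g))$. By (6) and regularity, both norms in the bracket are $O(g^{5/4}\ln(1/g))$. It follows that

$$\langle s_\Omega\Phi_e\Phi_{e'}\rangle=\langle s_{\Omega'}\Phi_e\Phi_{e'}\rangle+O(\kappa).$$

The average of $s_{\Omega'}$ over $\Omega'$ is $\bar s^{|\Omega|}+O(1/\ell)$, and $g^{3/2}/\ell\le\kappa$. This proves the second claim. Taking $Y=s_\Omega$ proves the first. ∎

In a regular state, (6) and the fact that $1/J_x$ has mean one give

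$$\sum_e\langle\Phi_e^2\rangle/J_e=n^2\langle P\rangle+O(g^{7/4}L).$$

Sum (9) over the edges and use (7), (2) and (8). The terms containing $P$ cancel, and we obtain

$$\langle H\rangle=E_{\rm sw}+\langle\Lambda\rangle+\sum_e\frac{J_e}4\|B_e\chi\|^2+\sum_e\frac{\langle s_is_j\Phi_e^2\rangle}{8J_e}+|\mathcal E|\,c+O(\kappa L). \tag{10}$$

By Lemma 1,

$$\langle s_is_j\Phi_e^2\rangle\ge-C\kappa,\qquad c\ge-Cg^{1/4}. \tag{11}$$

### A.4 Lower bound in Theorem 1

The ground state $\psi_M$ of sector $M$ is unique and positive by the Perron-Frobenius theorem. It is therefore $p$-periodic.

**Lemma 2.** The state $\psi_M$ is regular. For $M=0$ it has $c=O(g^{1/2})$.

*Proof.* The constant function on the sector is annihilated by $H_0$, and its pair correlation is at most $m^2$. Using it as a trial state shows that, in $\psi_M$,

$$\langle H_0\rangle+\langle V\rangle\le gM^2/L. \tag{12}$$

By periodicity, $\theta^2\le C\langle H_0\rangle/L$.

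Fix $R\ge1$ and apply (7) to $RV$. This replaces $g$ by $Rg$, and we mark the corresponding objects by primes. Anticommutation gives $\langle d_e\Phi'_eT_e\rangle=0$, so

$$|\langle d_e\Phi'_e\rangle|\le\|\Phi'_e\psi_M\|\,\|(1-T_e)\psi_M\| .$$

Since $\sum_e\|(1-T_e)\psi_M\|^2\le4p\langle H_0\rangle$, we get

$$\frac12\sum_e|\langle d_e\Phi'_e\rangle|\le\frac{n^2}{16}\langle P'\rangle+4p\langle H_0\rangle+C_R\,g\theta L .$$

Equations (7), (2) and (8) now give

$$R\Big(\langle V\rangle-\frac{gM^2}L\Big)\ge\frac{n^2}{16}\langle P'\rangle-4p\langle H_0\rangle-C_R(g^{3/2}+g\theta)L. \tag{13}$$

Take $R=4p+1$ and use (12). This gives $\langle H_0\rangle\le C(g^{3/2}+g\theta)L$. Hence $\theta\le Cg^{3/4}$ and $\langle H_0\rangle\le Cg^{3/2}L$.

Now take $R=1$ in (13). Together with (12), it gives

$$\langle P\rangle+|\langle V\rangle-gM^2/L|\le Cg^{3/2}L .$$

Periodicity and (6) yield regularity. For $M=0$, applying (2) to $V$ gives $c=O(g^{1/2})$. ∎

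Equations (10) and (11), with $\Lambda\ge gM^2/L$, prove the lower bound.

### A.5 Upper bound in Theorem 1

Introduce coordinates with $y_0=0$ and $y_{x+1}-y_x=1/J_x$. Then $y_{x+p}=y_x+p$ and $|y_x-x|\le p$. Each qubit has the coordinate of its site. On sector $M$ take the normalized state

$$\phi(s)\propto\exp\Big[-\frac1{2n}\sum_{i<l}Q(y_i-y_l)\,s_is_l\Big].$$

This is a long-range Jastrow state of the Reatto-Chester type [12]. It is $p$-periodic and symmetric within each site.

We use the following theorem of Brändén and Huh [13, Theorems 2.25 and 2.30]; see also [14]. Let $G$ be a homogeneous multiaffine polynomial of degree $d\ge2$ with nonnegative coefficients, whose support is the set of bases of a matroid. Suppose that the Hessian of each partial derivative of order $d-2$ has at most one positive eigenvalue. Then $\ln G$ is concave on the positive orthant.

**Lemma 3.** In the state $\phi$, every real linear function $X=\sum_if_is_i$ satisfies

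$$\ln\langle e^{t(X-\langle X\rangle)}\rangle\le2t^2\sum_if_i^2\qquad(t\in\mathbb R).$$

*Proof.* Put $u(r)=e^{-4Q(r)/n}$, and let $d$ be the number of up qubits. Up to one-body factors, the generating polynomial of $\phi^2$ is

$$G(z)=\sum_{|\Omega|=d}\ \prod_{\{i,l\}\subset\Omega}u(y_i-y_l)\prod_{i\in\Omega}z_i .$$

Its support is the uniform matroid.

By (4), for small $g$ the function $u$ is increasing and concave in the ring distance $r\in[0,L/2]$. It is therefore a constant plus a positive mixture of the functions $\min(r,h)$, with $0<h\le L/2$. Each of these is half the squared $L^2$ distance between the indicators of two arcs of length $h$.

It follows that the matrix $u(y_i-y_l)$ is negative semidefinite on vectors with zero sum. This remains true after its positive diagonal is removed, so the resulting matrix has at most one positive eigenvalue.

Every nonzero Hessian of a derivative of order $d-2$ is a principal submatrix of this matrix, multiplied on both sides by a positive diagonal matrix. Hence $\ln G$ is concave. For $d\le1$ this is immediate.

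For any positive $z$, the covariance matrix of the occupations $N_i=(1+s_i)/2$ is

$$z_iz_l\,\partial_i\partial_l\ln G+\delta_{il}\langle N_i\rangle .$$

It is bounded above by the identity matrix. Thus $X$ has variance at most $4\sum_if_i^2$ under every exponential tilt. Integrating twice in $t$ proves the lemma. ∎

The mean $\langle\sigma_x\rangle$ is $p$-periodic with average $nm$. We have $b_0=0$, and $b_k=O(g)$ at the nonzero multiples of $2\pi/p$. Hence $\langle\Phi_x\rangle=O(g)$. Also $\langle\bar s\rangle=m+O(1/\ell)$. Lemma 3 and (5) give

$$\langle\Phi_e^4\rangle\le Cg^3,\qquad \langle\bar s^4\rangle^{1/2}\le C(m^2+g^{1/4}),\qquad \langle\Lambda\rangle\le\frac{gM^2}L+Cg^2L. \tag{14}$$

Next, $T_e\phi=e^{d_eF_e}\phi$, where

$$F_e=\frac1n\sum_{l\notin e}\big[Q(y_x-y_l)-Q(y_{x+1}-y_l)\big]s_l .$$

The coefficients of $s_l$ in $J_eF_e$ and in $\Phi_e$ are both averages of $-Q'/n$. The two averaging intervals lie in a common window of length $O(p)$. Since $Q'$ has total variation $O(g)$, summing over $l$ gives $|J_eF_e-\Phi_e|\le Cg$. In particular, $|F_e|\le1$ by (6).

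It follows from (14) that $\phi$ is regular, and that

$$J_e\|B_e\phi\|^2\le C(g^2+\langle\Phi_e^4\rangle)\le Cg^2 .$$

Lemma 1, (14) and Cauchy-Schwarz also give

$$\langle s_is_j\Phi_e^2\rangle\le C(g^{3/2}m^2+\kappa),\qquad c\le C(m^2+g^{1/4}).$$

Substitution in (10) proves the upper bound. ∎

### A.6 Proof of the Corollary

We have $E_{\rm sw}=\frac12\sum_k\omega_k-\frac S2(2+g)L$. Let $e_{\rm sw}=\lim_{L\to\infty}E_{\rm sw}/L$. In this subsection put $t=2\sinh(\gamma/2)$. Use (3) with $z=\hat k^2$, together with

$$\frac1L\sum_k\frac1{\hat k^2+t^2}=\frac{\coth(\gamma L/2)}{2\sinh\gamma}.$$

This gives

$$E_{\rm sw}-Le_{\rm sw}=-\frac{SL}\pi\int_0^\infty\frac{t\sqrt{(\alpha^2-t^2)_+}}{e^{\gamma L}-1}\,d\gamma=-\frac{\pi v}{6L}\Big[1+O\Big(\frac1{gL^2}\Big)\Big].$$

The last step uses $|t\sqrt{(\alpha^2-t^2)_+}-\alpha\gamma|\le C\gamma^3/\alpha$. Theorem 1 gives $|e_0-e_{\rm sw}|\le C\kappa$. Inserting both facts into Theorem 1 proves the Corollary. ∎

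### A.7 Proof of Theorem 2

Conjugation by $\exp\sum_xh_xS^z_x$ redistributes the twist among the bonds. Choose periodic $\tau_x$ with mean $\tau$ such that $J_x\sinh\tau_x$ is independent of $x$. Then $T_e$ is replaced by $e^{\tau_xd_e}T_e$, and

$$\Gamma:=S^2\sum_xJ_x(\cosh\tau_x-1)=\frac{S^2}2\tau^2L+O(g^2L).$$

The Hermitian part of $e^{\tau_xd_e}T_e$ is $T_e+(\cosh\tau_x-1)d_e^2T_e$, and $d_e^2T_e\le d_e^2$. So the Hermitian part of the twisted Hamiltonian is at least $H'-\Gamma$, where $H'$ has

$$a'_x=a_x+J_x(\cosh\tau_x-1).$$

Its parameter satisfies $g\le g'\le Cg$. Theorem 1 applied to $H'$ gives $E(\tau)\ge-\Gamma-Cg^{3/2}L$.

The opposite bound is a Donsker-Varadhan argument [15]. Let $\chi>0$ be the twisted ground state, and put $t_e=\ln(T_e\chi/\chi)$. For each configuration,

$$E(\tau)=V+\sum_e\frac{J_e}2\big(1-e^{\tau_xd_e+t_e}\big)\le V+\sum_e\frac{J_e}2\big(1-e^{\tau_xd_e}(1+t_e)\big).$$

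Average this uniformly over the $M=0$ sector. The average of $J_ee^{\tau_xd_e}t_e$ equals that of $-2J_x\sinh\tau_x\,d_e\ln\chi$. These terms sum to zero, because $J_x\sinh\tau_x$ is constant and $\sum_ed_e=0$.

The average of $V$ is at most zero, and that of $d_e^2$ is at least $1/2$. Hence $E(\tau)\le-\Gamma$. Finally, $E_0=O(g^{3/2}L)$ and $S^2/2=vK/4\pi$. ∎

### A.8 Proof of Theorem 3

**Two consequences of the energy bounds.** Compare (10) and (11) for $\psi$ with the upper bound on $E_0$. We find

$$\sum_e\|B_e\psi\|^2\le C\kappa L,\qquad \langle\bar s^2\Phi_e^2\rangle\le C\kappa, \tag{15}$$

the latter for every block and every edge in it.

To see the second bound, note that each period contains a bond with $J_x\le1$. On its edges, (10), (11) and periodicity give $\langle s_is_j\Phi_e^2\rangle\le C\kappa$. Lemma 1 converts this into the stated bound, and (6) transfers it to the other edges.

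**An approximate eigenvector.** For $k\in I$, solve

$$J_x(\zeta_x-\zeta_{x+1})=i\hat k\,e^{-ik(x+1/2)}$$

with $\zeta_x=e^{-ikx}U_x$ and $U$ periodic. The equation becomes $U_x-e^{-ik}U_{x+1}=(1-e^{-ik})/J_x$. So $U$ has mean one, and its other Fourier coefficients are $O(q)$.

Put $X_k=L^{-1/2}\sum_x\zeta_xS^z_x$. By Parseval's identity,

$$\sum_{k\in I}\|(X_k-S^z_k)\psi\|^2\le Cq^2L. \tag{16}$$

Since $V$ commutes with $X_k$,

$$(H-E_0)X_k\psi=[H_0,X_k]\psi=\frac{i\hat k}{2\sqrt L}\sum_ee^{-ik(x+1/2)}d_eT_e\psi .$$

Insert $d_eT_e=d_e+d_e^2\Phi_e/J_e-d_eB_e$. The sum of $d_eT_e$ over bond $x$ is then $\frac n2(\sigma_x-\sigma_{x+1})+\frac{n^2}2\Phi_x+\mathcal R_x$, where

$$\mathcal R_x=\frac{n^2}2\Big(\frac1{J_x}-1\Big)\Phi_x+\sum_{e\in x}\frac{\Phi_e-\Phi_x}{2J_x}-\sum_{e\in x}d_eB_e-\sum_{e\in x}\frac{s_is_j\Phi_e}{2J_x}.$$

With $\tilde{\mathcal R}_k=L^{-1/2}\sum_xe^{-ik(x+1/2)}\mathcal R_x$, this gives

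$$(H-E_0)X_k\psi=S\hat k^2(1+Q_k)\,S^z_k\psi+\frac{i\hat k}2\tilde{\mathcal R}_k\psi. \tag{17}$$

**The remainder.** We show that $\sum_{k\in I}\|\tilde{\mathcal R}_k\psi\|^2\le C\kappa L$, treating the four terms of $\mathcal R_x$ in order.

The first term involves $b$ only at momenta near nonzero multiples of $2\pi/p$, where $b=O(g)$. It contributes $O(g^2L)$. By Parseval's identity, the second contributes $O(g^2L)$ and the third $O(\kappa L)$, using (6) and (15).

Call the fourth term $Y_x$. Averaging over $\ell-1$ consecutive bonds multiplies each Fourier component in $I$ by a factor of modulus at least $1/2$. It therefore suffices to prove, for each block,

$$\Big\|\frac1{\ell-1}\sum_{x}Y_x\psi\Big\|^2\le C\kappa,$$

where $x$ runs over the bonds of the block.

Expand the square into pairs of edges $e,e'$. A fraction $O(1/\ell)$ of the pairs overlap, and these contribute $O(g^{3/2}/\ell)$. For a disjoint pair, Lemma 1 and (15) give

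$$|\langle s_{e\cup e'}\Phi_e\Phi_{e'}\rangle|\le\tfrac12\langle\bar s^2(\Phi_e^2+\Phi_{e'}^2)\rangle+C\kappa\le C\kappa .$$

This proves the remainder bound.

**Conclusion.** We have $S\hat k^2(1+Q_k)=\omega_k[1+O(g^2/q^2)]$ and $\hat k/\omega_k\le Cg^{-1/2}$. Also $\Sigma:=\sum_{k\in I}W_k$ is of order $Lq^2g^{-1/2}$. Put

$$\xi_k=\omega_k^{-1}(H-E_0-\omega_k)X_k\psi .$$

Equations (16) and (17) imply

$$\sum_{k\in I}\|\xi_k\|^2\le CL\Big(q^2+\frac{g^4}{q^4}+\frac\kappa g\Big)\le C\beta^2\Sigma. \tag{18}$$

As in Feynman's argument [16], the weight now follows from the $f$-sum rule:

$$\langle X_k\psi,(H-E_0)X_k\psi\rangle=\frac1{4L}\sum_eJ_e|\zeta_x-\zeta_{x+1}|^2\langle d_e^2T_e\rangle=\frac{S^2\hat k^2}2\big[1+O(g^{1/2})\big].$$

Here $\langle d_e^2T_e\rangle=\frac12(1-\langle s_is_j\rangle)-\langle1-T_e\rangle=\frac12+O(g^{1/2})$ by Lemma 2. Since $S^2\hat k^2/2=\omega_kW_k$, we obtain

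$$\|X_k\psi\|^2+\langle X_k\psi,\xi_k\rangle=W_k\big[1+O(g^{1/2})\big].$$

Cauchy-Schwarz and (18) first give $\sum_{k\in I}\|X_k\psi\|^2\le C\Sigma$. They then give

$$\sum_{k\in I}\big|\|X_k\psi\|^2-W_k\big|\le C\beta\Sigma .$$

By (18) and Chebyshev's inequality, the vectors $X_k\psi$ have total spectral weight at most $C\beta^2t^{-2}\Sigma$ in the regions $|\omega-\omega_k|>t\omega_k$. Finally, $q^2L\le C\beta^2\Sigma$, so (16) transfers both estimates from $X_k\psi$ to $S^z_k\psi$. ∎
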